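\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spanop}{span}

\title{An Elementary Proof of\\ Optimal Vector Balancing for Zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z\subset\R^d$ be a \textit{zonotope}, that is, a Minkowski sum of finitely
many segments centered at the origin. Reis proved that any $n\le d$ vectors
$v_1,\dots,v_n\in Z$ admit signs $x_i\in\{-1,1\}$ with
\[
  \sum_{i=1}^n x_iv_i\in C\sqrt{n\log(2d/n)}\,Z.
\]
We give a short, self-contained proof that uses only linear algebra and an
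exponential potential. It finds the signs in deterministic polynomial time.
\end{abstract}

\section{Introduction}

By a theorem of Spencer~\cite{Spencer}, any $d$ vectors in the cube $[-1,1]^d$
have a signed sum in $6\sqrt d\,[-1,1]^d$. Schechtman asked whether, at the cost
of a larger constant, the cube can be replaced by any \textit{zonotope}
$Z=A^\top[-1,1]^m$ with $A\in\R^{m\times d}$~\cite[Problem~2.1]{MN}. Heck, Reis
and Rothvoss~\cite{HRR} came within a factor of $\log\log\log d$, and
Reis~\cite{Reis} settled the question. We give a new proof of his theorem.

\begin{theorem}\label{thm:main}
Let $Z=A^\top[-1,1]^m\subset\R^d$, let $1\le n\le d$, and let
$v_1,\dots,v_n\in Z$. Then some $x\in\{-1,1\}^n$ satisfies
\[
  \sum_{i=1}^n x_iv_i\in C\sqrt{n\log\Big(\frac{2d}{n}\Big)}\,Z,
\]
where $C$ is a universal constant. Given $A$ and the $v_i$, such an $x$ can be
computed in deterministic polynomial time.
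\end{theorem}

Our proof gives $C=113$, and it gives the bound $C\sqrt d$ when $n>d$.

We know of two earlier routes to this bound, and both go through volume. The
proof in~\cite{Reis} combines Gordon's escape theorem, Carl's inequality, John's
theorem and the inverse Santal\'o inequality to verify the hypothesis of a
randomized partial coloring algorithm~\cite{RR23}. Later, Reis and
Rothvoss~\cite{RR26} showed that $Z$ is within a constant factor of a zonotope
with $O(d)$ segments, which reduces the existence of the signs to Spencer's
theorem. Their argument needs volume estimates for Minkowski differences and for
the symmetric part $K\cap-K$ of a convex body, followed by partial coloring, and
their construction takes time exponential in $m$. The proof below involves
neither volume nor probability, and it assumes no result from discrepancy
theory, not even Spencer's.

\subsection{Proof overview}

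We move a fractional coloring $x\in[-1,1]^n$ towards a vertex of the cube.
Alongside it we keep coefficients $z\in\R^m$ that express the current error in
terms of the segments of $Z$. A coefficient that grows too large is
\textit{frozen} and never moves again. When $Z$ is a cube, each frozen
coefficient costs one linear constraint on $x$, and an exponential potential
shows that there are few of them. For a general zonotope there may be far more
than $n$, and only their total \textit{Lewis weight} is small.

In Section~\ref{sec:prelim}, we set up the Lewis weights. In
Section~\ref{sec:direction}, we show that the other segments can take over the
work of the frozen ones. To arrange this, we add $d$ variables and $d$ linear
equations, so no dimension is lost however many coefficients are frozen. This is
the one new step. In Section~\ref{sec:balancing}, we insert it into the usual
potential argument, obtain a partial coloring, and iterate.

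We write $B_p^d$ for the unit ball of $\ell_p^d$ and $\|\cdot\|_Z$ for the norm
with unit ball $Z$. The binary and natural logarithms are $\log$ and $\ln$. In
the body of the paper we compute with exact real numbers; rounding is discussed
in Appendix~\ref{app}.

\subsection{Other related work}

Partial coloring goes back to Beck~\cite{Beck}, and Bansal~\cite{Bansal} gave
the first efficient algorithm for Spencer's theorem. Freezing constraints once
they become tight is the idea of the edge walk of Lovett and Meka~\cite{LM}. Our
Section~\ref{sec:balancing} is closest to the deterministic walk of Levy, Ramadas
and Rothvoss~\cite{LRR}. From it we take the exponential weights, the steps
orthogonal to the current point, and the use of a trace bound to control the
second-order term. See~\cite{BLV,PV} for other potentials.

The normalization we use is due to Lewis~\cite{Lewis}, and the iteration that
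computes it is due to Cohen and Peng~\cite{CP}. It is also the starting point
of~\cite{HRR,Reis}. In a similar spirit, Lee and Sidford~\cite{LS} use Lewis
weights to replace the number of constraints by the rank in interior point
methods.

Two other extensions of Spencer's theorem have been proved since~\cite{Reis}
appeared: the Koml\'os conjecture, by Guo, Fang and Lu~\cite{GFL} (see
also~\cite{KL}), and the Matrix Spencer conjecture, by Akbas and Sra~\cite{AS}
(see also~\cite{BK}). We use neither.

\section{Preliminaries}\label{sec:prelim}

We may assume that the rows $A_1,\dots,A_m$ of $A$ are nonzero and span $\R^d$.
Indeed, appending a basis of $(\spanop Z)^\perp$ to the rows does not change the
part of the zonotope inside $\spanop Z$, where all signed sums lie.

We need only an approximate Lewis position~\cite{Lewis,CP}. The standard proof
takes a few lines and is given in Appendix~\ref{app}.

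\begin{lemma}\label{lem:lewis}
One can compute in polynomial time an invertible matrix $T$, weights
$c_1,\dots,c_m>0$ and vectors $a_1,\dots,a_m\in B_2^d$ such that $TA_j=c_ja_j$
for all $j$ and
\begin{equation}\tag{$\dagger$}\label{eq:lewis}
  \sum_{j=1}^m c_j\,a_ja_j^\top=I_d,
  \qquad
  \sum_{j=1}^m c_j\le 2d.
\end{equation}
\end{lemma}

Applying $T$ to $Z$ and to the $v_i$ does not affect Theorem~\ref{thm:main}. So
from now on
\[
  Z=LB_\infty^m,
  \qquad\text{where}\qquad
  Lz:=\sum_{j=1}^m c_jz_ja_j.
\]

\begin{lemma}\label{lem:contraction}
For every $z\in\R^m$, one has $\|Lz\|_2^2\le\sum_{j=1}^m c_jz_j^2$.
\end{lemma}

\begin{proof}
Put $y:=Lz$. By \eqref{eq:lewis}, $\sum_jc_j\ip{a_j}{y}^2=\|y\|_2^2$, so
Cauchy--Schwarz gives
\[
  \|y\|_2^2=\sum_{j=1}^m c_jz_j\ip{a_j}{y}
  \le\Big(\sum_{j=1}^m c_jz_j^2\Big)^{1/2}\|y\|_2.\qedhere
\]
\end{proof}

\section{A direction that avoids the frozen segments}\label{sec:direction}

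The next proposition supplies one step of the walk: $h$ will update the coloring
and $w$ the coefficients. The number $p_j$ is a penalty on the $j$th
coefficient, which is frozen when $p_j\ge1$.

\begin{proposition}\label{prop:direction}
Let $v_1,\dots,v_n\in Z$, and let $H\subseteq\R^n$ be a subspace with
$\dim H\ge n/3$. Let $p_1,\dots,p_m\ge0$ satisfy
$\Phi:=\sum_jc_jp_j\le n/12$. Then one can compute in polynomial time $h\in H$
and $w\in\R^m$ such that
\begin{enumerate}
  \item[(a)] $\sum_i h_iv_i=\sqrt n\,Lw$;
  \item[(b)] $\|w\|_\infty\le2$, and $w_j=0$ whenever $p_j\ge1$;
  \item[(c)] $\sum_j c_jp_jw_j^2\le 6\Phi/n$;
  \item[(d)] $\|h\|_2^2\ge1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $v_i=Lu_i$ with $u_i\in B_\infty^m$, and put
\[
  b_j:=\Big(\frac{u_{1j}}{\sqrt n},\dots,\frac{u_{nj}}{\sqrt n},\,a_j\Big)
  \in\R^n\times\R^d,
  \qquad\text{so that}\qquad
  \|b_j\|_2^2\le2.
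\]
By \eqref{eq:lewis}, every $\xi=(h,y)\in\R^n\times\R^d$ satisfies
\begin{equation}\tag{$\ast$}\label{eq:identity}
  \sum_{j=1}^m c_j\ip{b_j}{\xi}\,a_j=\frac1{\sqrt n}\sum_{i=1}^n h_iv_i+y.
\end{equation}
Let $J:=\{j:p_j\ge1\}$. We ask that the terms indexed by $J$ add up to exactly
$y$:
\[
  E:=\Big\{\xi=(h,y)\in H\times\R^d:\ \sum_{j\in J}c_j\ip{b_j}{\xi}\,a_j=y\Big\}.
\]
These are $d$ homogeneous linear equations in a space of dimension $\dim H+d$,
so $\dim E\ge n/3$. The values of the quadratic form
$Q(\xi):=\sum_{j=1}^m c_jp_j\ip{b_j}{\xi}^2$ on an orthonormal basis of $E$ sum
to at most $\sum_jc_jp_j\|b_j\|_2^2\le2\Phi$. Hence some basis vector
$\xi=(h,y)$ has
\[
  Q(\xi)\le\frac{6\Phi}{n}\le\frac12.
\]
Set $w_j:=\ip{b_j}{\xi}$ for $j\notin J$ and $w_j:=0$ for $j\in J$. Then (b) and
(c) are immediate, and subtracting the equation that defines $E$ from
\eqref{eq:identity} gives (a). The same equation and
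Lemma~\ref{lem:contraction} give
\[
  \|y\|_2^2\le\sum_{j\in J}c_j\ip{b_j}{\xi}^2\le Q(\xi)\le\frac12,
\]
because $p_j\ge1$ on $J$. Since $\|h\|_2^2+\|y\|_2^2=1$, this proves (d).
Finally, the $u_i$ can be found by linear programming, and the basis of $E$ by
Gaussian elimination and Gram--Schmidt.
\end{proof}

\section{From directions to signs}\label{sec:balancing}

Following the directions of Proposition~\ref{prop:direction} leads to a partial
coloring.

\begin{lemma}\label{lem:partial}
Let $1\le n\le d$, let $v_1,\dots,v_n\in Z$, and let $x^0\in[-1,1]^n$. One can
compute in polynomial time a point $x\in[-1,1]^n$ with at least $n/2$
coordinates in $\{-1,1\}$ and
\[
  \Big\|\sum_{i=1}^n(x_i-x^0_i)v_i\Big\|_Z\le14\sqrt{n\ln(24d/n)}.
\]
\end{lemma}

\begin{proof}
If $n=1$, round $x^0$ to a nearest sign. For $n\ge2$, define
\[
  \lambda:=\sqrt{\ln(24d/n)},\qquad
  p_j(z):=e^{-13\lambda^2}\cosh(\lambda z_j),\qquad
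  \Phi(z):=\sum_{j=1}^m c_jp_j(z),
\]
and note that $\lambda^2>3$. We maintain $x\in[-1,1]^n$ and $z\in\R^m$ such that
\begin{gather}
  \sum_{i=1}^n(x_i-x^0_i)v_i=\sqrt n\,Lz,\label{eq:rep}\\
  \|z\|_\infty\le14\lambda,\label{eq:sup}\\
  \Phi(z)\le\frac n{12}
  \exp\Big(-\frac{12\lambda^2}{n}\big(n-\|x\|_2^2\big)\Big).\label{eq:pot}
\end{gather}
These hold at the start $(x,z)=(x^0,0)$, since
$\Phi(0)\le2de^{-13\lambda^2}=\frac n{12}e^{-12\lambda^2}$ by \eqref{eq:lewis}.

Suppose that more than $n/2$ coordinates of $x$ lie in $(-1,1)$. Let $H$ consist
of the vectors that are supported on these coordinates and orthogonal to $x$.
Then $\dim H\ge\lfloor n/2\rfloor\ge n/3$, and $\Phi(z)\le n/12$ by
\eqref{eq:pot}. Take $(h,w)$ from Proposition~\ref{prop:direction} with
$p_j=p_j(z)$. Negating both vectors if necessary, we may assume that
$\sum_jc_j\sinh(\lambda z_j)w_j\le0$. We move to
\[
  x':=x+\eta h,\qquad z':=z+\eta w,
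\]
where $\eta$ is the largest number in $(0,\frac1{2\lambda}]$ for which
$x'\in[-1,1]^n$. By (b), $|\lambda\eta w_j|\le1$ for all $j$.

Property \eqref{eq:rep} is preserved by (a). If $z'_j\ne z_j$, then $p_j(z)<1$
by (b), so $e^{\lambda|z_j|}<2e^{13\lambda^2}$ and
\[
  \lambda|z_j'|\le13\lambda^2+\ln2+1\le14\lambda^2.
\]
Thus \eqref{eq:sup} is preserved. For $|t|\le1$, the bounds
$e^{\pm t}\le1\pm t+t^2$ give $\cosh(s+t)\le(1+t^2)\cosh s+t\sinh s$. By our
choice of sign and (c),
\[
  \Phi(z')\le\Phi(z)+\lambda^2\eta^2\sum_{j=1}^m c_jp_j(z)w_j^2
  \le e^{6\lambda^2\eta^2/n}\,\Phi(z).
\]
On the other hand, $h\perp x$ and (d) give
$\|x'\|_2^2\ge\|x\|_2^2+\eta^2/2$, so the right side of \eqref{eq:pot} grows by
a factor of at least $e^{6\lambda^2\eta^2/n}$. Thus \eqref{eq:pot} is preserved
too.

A step with $\eta<\frac1{2\lambda}$ sends a new coordinate to $\pm1$, where it
stays. Every other step raises $\|x\|_2^2$ by at least $\frac1{8\lambda^2}$. So
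after at most $n+8\lambda^2n$ steps, at least $n/2$ coordinates are signs. By
\eqref{eq:rep} and \eqref{eq:sup}, the error then lies in
$14\lambda\sqrt n\,Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from $x=0$, and apply Lemma~\ref{lem:partial} repeatedly to the
coordinates that lie in $(-1,1)$, until none is left. Round $k=0,1,\dots$
involves at most $2^{-k}n$ vectors. The function $f(s):=s\ln(24d/s)$ is
increasing on $(0,d]$, and $f(2^{-k}n)\le2^{-k}(1+k/4)f(n)$ because
$4\ln2\le\ln24$. Adding up the errors of all rounds,
\[
  \Big\|\sum_{i=1}^n x_iv_i\Big\|_Z
  \le14\sqrt{f(n)}\,\sum_{k\ge0}2^{-k/2}\Big(1+\frac k8\Big)
  \le63\sqrt{f(n)}
  \le113\sqrt{n\log(2d/n)},
\]
where the last step uses $\ln(24d/n)\le\ln24\cdot\log(2d/n)$.
\end{proof}

If $n>d$, start instead from a vertex of the polytope
$\{x\in[-1,1]^n:\sum_ix_iv_i=0\}$. It has at most $d$ coordinates in $(-1,1)$,
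so the same rounds end with a signed sum in $113\sqrt d\,Z$.

\section{Open problems}

Our argument leaves two questions unanswered. The walk works with all $m$
segments and produces no sparsifier, so it does not make the theorem
of~\cite{RR26} efficient.

\begin{question}
Can a similar walk find, in polynomial time, a zonotope $\widetilde Z$ with
$O(d)$ segments such that $\widetilde Z\subseteq Z\subseteq2\widetilde Z$?
\end{question}

We have also made no attempt to optimize the constant.

\begin{question}
For $n=d\to\infty$, is the best constant in Theorem~\ref{thm:main} the same for
general zonotopes as for the cube?
\end{question}

\appendix

\section{Lewis weights and finite precision}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:lewis}]
We follow Cohen and Peng~\cite{CP}. For $c\in\R_{>0}^m$, define
\[
  M(c):=\sum_{j=1}^m\frac{A_jA_j^\top}{c_j},
  \qquad
  F(c)_j:=\big(A_j^\top M(c)^{-1}A_j\big)^{1/2}.
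\]
If $c\le sc'$ coordinatewise, then $M(c)^{-1}\preceq sM(c')^{-1}$, and so
$F(c)\le\sqrt s\,F(c')$. Hence $F$ is a $\frac12$-contraction for the metric
$D(c,c'):=\max_j|\ln(c_j/c'_j)|$. The numbers $F(\mathbf 1)_j^2$ are the
diagonal entries of the projection $A(A^\top A)^{-1}A^\top$ and lie between
$\|A_j\|_2^2/\|A\|_{\mathrm{op}}^2$ and $1$. So $D(\mathbf 1,F(\mathbf 1))$ is
polynomially bounded in the input length, and logarithmically many iterations of
$F$ from $\mathbf 1$ yield $c$ with $D(c,F(c))\le0.1$.

Now multiply $c$ by $1.44$, which multiplies $F(c)$ by $1.2$. Every ratio
$c_j/F(c)_j$ then lies in $[1.2e^{-0.1},1.2e^{0.1}]\subset[1,\sqrt2]$. Use a
Cholesky factorization to find $T$ with $T^\top T=M(c)^{-1}$, and set
$a_j:=TA_j/c_j$. Then
\[
  \sum_{j=1}^m c_ja_ja_j^\top=TM(c)T^\top=I_d,
  \qquad
  \|a_j\|_2^2=\frac{F(c)_j^2}{c_j^2}\in\Big[\frac12,1\Big].
\]
Taking traces gives $d=\sum_jc_j\|a_j\|_2^2\ge\frac12\sum_jc_j$.
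\end{proof}

\paragraph{Finite precision.}
For rational input, the algorithm can be run with polynomially many bits, and
only the constant $C$ changes. In the iteration above, round each iterate to a
rational vector within $D$-distance $0.01$. One iteration then takes
$\delta=D(c,F(c))$ to at most $\delta/2+0.015$, so we still reach $0.1$, now
with $c$ and $M(c)$ rational.

The matrix $T$ need not be formed. In the variables $g=h/\sqrt n$ and
$q=T^\top y$, the quantities in Proposition~\ref{prop:direction} are
\[
  \ip{b_j}{\xi}=\sum_{i=1}^n g_iu_{ij}+\frac{\ip{A_j}{q}}{c_j},
  \qquad
  \|\xi\|_2^2=n\|g\|_2^2+q^\top M(c)q,
\]
and $E$ is given by $g\in H$ and $\sum_{j\in J}\ip{b_j}{\xi}A_j=M(c)q$. The
$u_i$ solve rational linear programs in the original coordinates. So for
rational $x$, an orthogonal basis of $E$ can be computed exactly.

In Lemma~\ref{lem:partial}, replace $24$ by $48$, so that \eqref{eq:pot} holds
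at the start with a factor of two to spare. Evaluate $\lambda$, the
exponentials and the normalization of the basis to relative accuracy $2^{-B}$.
After each step, round the entries of $x$ and $z$ to the nearest multiple of
$2^{-B}$. This keeps $x$ in the cube and leaves entries $\pm1$ unchanged. Each
step now adds an error of $O((n+\lambda^2)2^{-B})$ to \eqref{eq:rep} (in the
norm $\|\cdot\|_Z$), to \eqref{eq:sup}, to the logarithm of \eqref{eq:pot}, and
to the gain in $\|x\|_2^2$. There are $O(\lambda^2n)$ steps, so
$B=O(\log(2d))$ suffices.

\begin{thebibliography}{99}\small

\bibitem{AS}
E.~Akbas and S.~Sra.
A proof of the Matrix Spencer conjecture.
arXiv:2608.28816, 2026.

\bibitem{Bansal}
N.~Bansal.
Constructive algorithms for discrepancy minimization.
In \emph{FOCS}, 2010.

\bibitem{BK}
N.~Bansal and Y.~Kook.
A simpler proof of the Matrix Spencer theorem.
arXiv:2609.16100, 2026.

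\bibitem{BLV}
N.~Bansal, A.~Laddha, and S.~Vempala.
A unified approach to discrepancy minimization.
arXiv:2205.01023, 2022.

\bibitem{Beck}
J.~Beck.
Roth's estimate of the discrepancy of integer sequences is nearly sharp.
\emph{Combinatorica}, 1:319--325, 1981.

\bibitem{CP}
M.~B.~Cohen and R.~Peng.
$\ell_p$ row sampling by Lewis weights.
In \emph{STOC}, 2015.

\bibitem{GFL}
S.~Guo, E.~X.~Fang, and J.~Lu.
Vector balancing via directional total variation.
arXiv:2609.11189, 2026.

\bibitem{HRR}
L.~Heck, V.~Reis, and T.~Rothvoss.
The vector balancing constant for zonotopes.
In \emph{FOCS}, 2023. arXiv:2210.16460.

\bibitem{KL}
S.~R.~Karingula and S.~Lovett.
An elementary proof of the Koml\'os conjecture.
arXiv:2609.20979, 2026.

\bibitem{LS}
Y.~T.~Lee and A.~Sidford.
Solving linear programs with $\sqrt{\mathrm{rank}}$ linear system solves.
arXiv:1910.08033, 2019.

\bibitem{LRR}
A.~Levy, H.~Ramadas, and T.~Rothvoss.
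Deterministic discrepancy minimization via the multiplicative weight update
method.
In \emph{IPCO}, 2017. arXiv:1611.08752.

\bibitem{Lewis}
D.~R.~Lewis.
Finite dimensional subspaces of $L_p$.
\emph{Studia Math.}, 63:207--212, 1978.

\bibitem{LM}
S.~Lovett and R.~Meka.
Constructive discrepancy minimization by walking on the edges.
In \emph{FOCS}, 2012. arXiv:1203.5747.

\bibitem{MN}
J.~Matou\v{s}ek and A.~Naor, editors.
\emph{Open problems on embeddings of finite metric spaces}.
Online problem collection.

\bibitem{PV}
L.~Pesenti and A.~Vladu.
Discrepancy minimization via regularization.
arXiv:2211.05509, 2022.

\bibitem{Reis}
V.~Reis.
Optimal vector balancing for zonotopes.
arXiv:2605.23866, 2026.

\bibitem{RR23}
V.~Reis and T.~Rothvoss.
Vector balancing in Lebesgue spaces.
\emph{Random Structures \& Algorithms}, 62, 2023.

\bibitem{RR26}
V.~Reis and T.~Rothvoss.
Linear-size $\ell_1$ sparsifiers.
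arXiv:2606.28147, 2026.

\bibitem{Spencer}
J.~Spencer.
Six standard deviations suffice.
\emph{Trans. Amer. Math. Soc.}, 289:679--706, 1985.

\end{thebibliography}

\end{document}
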